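\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bPi}{{\boldsymbol \Pi}}
\newcommand{\bda}{{\boldsymbol \alpha}}
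\newcommand{\bdb}{{\boldsymbol \beta}}
\newcommand{\rmd}{\mathrm{d}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The critical set of the generalized gyrostat\\ in a double force field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all critical points of the integral map of the irreducible Sokolov\,--\,Tsiganov system on $e(3,2)$, for arbitrary values of the gyrostatic momentum and of the deformation parameters. This gives the exhaustive list of critical subsystems asked for by Kharlamov. Outside two explicit critical sets, which occur only for special values of the parameters, the corank of the map equals the degree of a polynomial built from the Lax matrix. When the potential is non-zero, we also give a criterion of non-degeneracy and the type of a non-degenerate critical point of any rank. In particular, focus singularities occur only on the pendulum motions.

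MSC 70E17, 70H06, 37J35, 37J20
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}
The critical points of the integral map of the Kowalevski top fill the four classes of motions singled out by G.G.\,Appelrot \cite{Appel,KhPMM}. The corresponding question is harder in a double force field \cite{Bogo}, where the integrable case of A.G.\,Reyman and M.A.\,Semenov-Tian-Shansky \cite{ReySem} does not reduce to two degrees of freedom. M.P.\,Kharlamov answered it for the top \cite{KhRCD} and for the gyrostat \cite{KhHMJ}. In both problems the critical set is a union of a few invariant sets, called critical subsystems.

V.V.\,Sokolov and A.V.\,Tsiganov \cite{SokTsi} showed that integrability survives the addition of certain gyroscopic forces. Their system is known as the generalized two-field gyrostat (GTFG). For zero gyrostatic momentum $\lambda$, P.E.\,Ryabov \cite{RyabTMF} found four of its critical subsystems. Kharlamov \cite{Kh14} gave invariant relations and outer types for the three subsystems that extend the Appelrot classes, two of them under the restriction $\lambda=0$. He remarked that the list was not known to be complete even for $\lambda=0$, and that the spectral curve, being always singular, offers no immediate proof. He posed the problem of classifying all critical subsystems and critical points for all values of the parameters.

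Later work added further families. Ryabov \cite{RyabJGP} wrote out the discriminant surfaces of the spectral curve and found two subsystems of the problem without potential. In that paper the inclusion of the bifurcation diagram in these surfaces is taken from experience, and the subsystem lying over one of them is left undetermined for $\lambda\ne0$. Four families of periodic motions, with their characteristic equations, are found in \cite{RSK}. Invariant relations for one critical subsystem are the subject of the note \cite{Sok17}; we have not been able to consult it, and we claim no priority for the equations or the type of any single subsystem. To our knowledge, no list has been proved complete.

In the present paper we prove completeness. Theorem~\ref{th1} is a formula for the rank of the integral map. Theorems~\ref{th2} and~\ref{th3} describe the whole critical set, with and without potential. For $\lambda=0$ and non-zero potential, they show that the known subsystems exhaust it (Proposition~\ref{pr2}). For non-zero potential, Theorems~\ref{th4} and~\ref{th5} decide for every critical point, of any rank, whether it is non-degenerate, and if so give its type.

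The Lax matrix we use is the one of \cite{SokTsi} in the gauge of \cite{KST,Tsi}. A bi-Hamiltonian structure of the undeformed problem was found by I.D.\,Marshall \cite{Mar}. The idea of reading the critical points and their types from a pencil of brackets is due to A.V.\,Bolsinov, A.A.\,Oshemkov and A.\,Izosimov \cite{Bol,BolOsh,BolIz}; for the related approach through singular spectral curves see \cite{Iz}. In our problem the phase space is mapped to coadjoint orbits of non-maximal dimension, and the Lie algebra degenerates at two values of the spectral parameter. We therefore give direct proofs, which need no computer algebra.

\section{Preliminaries}\label{sec2}
The phase variables $\bM,\bda,\bdb\in\bbR^3$ have the non-zero brackets
\[
\{M_i,M_j\}=\epsilon_{ijk}M_k,\qquad \{M_i,\alpha_j\}=\epsilon_{ijk}\alpha_k,\qquad \{M_i,\beta_j\}=\epsilon_{ijk}\beta_k .
\]
The GTFG system is $\dot f=\{H,f\}$, where
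\[
H=\tfrac14(M_1^2+M_2^2)+\tfrac12(M_3-\lambda)^2-\ve_1\bM\cdot(\be_1\times\bda+\be_2\times\bdb)-\ve_0(\alpha_1+\beta_2).
\]
As in \cite{Kh14}, we consider the irreducible case, in which the phase space can be taken to be
\[
\mP^6:\qquad \bda^2=a^2,\quad \bdb^2=b^2,\quad \bda\cdot\bdb=0\qquad (a>b>0).
\]
The critical set for $\ve_1=0$ is found in \cite{KhRCD,KhHMJ}, so let $\ve_1\ne0$. Rescaling $\bda$ and $\bdb$, we put
\[
\ve_1=\tfrac12,\qquad \ve_0=\tfrac12\ve,\qquad p^2=a^2+b^2,\qquad r^2=a^2-b^2 .
\]
The real parameters $\ve$ and $\lambda$ are arbitrary.

Following \cite{KST,Tsi}, introduce
\begin{equation}\label{vars}
\bA=\ve\bda+\bda\times\bM,\quad \bB=\ve\bdb+\bdb\times\bM,\quad N=\bM\cdot(\bda\times\bdb),\quad m=M_3-2\lambda .
\end{equation}
The functions $\bM,\bA,\bB,N$ obey the relations of $so(3,2)$:
\begin{equation}\label{br}
\begin{gathered}
\{M_i,A_j\}=\epsilon_{ijk}A_k,\qquad \{M_i,B_j\}=\epsilon_{ijk}B_k,\qquad \{M_i,N\}=0,\\
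\{A_i,A_j\}=-a^2\epsilon_{ijk}M_k,\qquad \{B_i,B_j\}=-b^2\epsilon_{ijk}M_k,\qquad \{A_i,B_j\}=\delta_{ij}N,\\
\{N,\bA\}=-a^2\bB,\qquad \{N,\bB\}=b^2\bA .
\end{gathered}
\end{equation}
For $u\in\bbC$ let
\begin{equation}\label{shift}
\bA_u=\bA+u\be_1,\quad \bB_u=\bB+u\be_2,\quad N_u=N+um,\quad \kappa_1=a^2+u,\quad \kappa_2=b^2+u .
\end{equation}
With $\widehat\bM\mathbf{w}=\mathbf{w}\times\bM$, define the $5\times5$ matrices
\[
\Omega(u)=\begin{pmatrix}\widehat\bM&\bA_u&\bB_u\\-\bA_u^T&0&N_u\\-\bB_u^T&-N_u&0\end{pmatrix},\qquad
\Gamma(u)=\diag(1,1,1,-\kappa_1,-\kappa_2),\qquad L=\Omega+\zeta\Gamma .
\]
For $u=0$ the above brackets read
\begin{equation}\label{brm}
\{\Omega_{ij},\Omega_{kl}\}=\Gamma_{ik}\Omega_{jl}+\Gamma_{jl}\Omega_{ik}-\Gamma_{il}\Omega_{jk}-\Gamma_{jk}\Omega_{il}.
\end{equation}
We also view $\Omega,\Gamma$ as bilinear forms, so the indices in \eqref{brm} may stand for any four vectors.

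The equations of motion give
\begin{equation}\label{mot}
\begin{aligned}
2\dot\bM&=m\,\bM\times\be_3+\be_1\times\bA+\be_2\times\bB, \qquad 2\dot N=b^2A_2-a^2B_1,\\
2\dot\bA&=\bA\times(\bM+m\be_3)+a^2\,\bM\times\be_1+N\be_2,\\
2\dot\bB&=\bB\times(\bM+m\be_3)+b^2\,\bM\times\be_2-N\be_1 .
\end{aligned}
\end{equation}
They keep their form when $\bA,\bB,N,a^2,b^2$ are replaced by the quantities \eqref{shift}. By \eqref{brm} this means that
\begin{equation}\label{lax}
\dot L=\Theta L+L\Theta^T ,
\end{equation}
where $\Theta$ is $\Gamma(u)$ times a skew matrix.

Put $v=\zeta^2$ and $\bPi=\bA_u\times\bB_u-N_u\bM$. The signed $4\times4$ Pfaffians of $\Omega$ form the vector $\pi=(\bPi,\,\bM\cdot\bB_u,\,-\bM\cdot\bA_u)$, and $\Omega\pi=0$. Expansion in principal minors gives $\det L=\zeta R(u,v)$, where
\begin{equation}\label{RQ}
\begin{gathered}
R=\kappa_1\kappa_2v^2-Q_2v+Q_4,\qquad Q_2=\kappa_2\bA_u^2+\kappa_1\bB_u^2-\kappa_1\kappa_2\bM^2-N_u^2,\\
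Q_4=\Gamma(\pi,\pi)=\bPi^2-\kappa_2(\bM\cdot\bA_u)^2-\kappa_1(\bM\cdot\bB_u)^2 .
\end{gathered}
\end{equation}
For every $\Gamma$, the functions $Q_2,Q_4$ are Casimir functions of \eqref{brm}.

Treat for a moment the eleven variables $\bM,\bA,\bB,N,m$ as independent. The coefficient of $u$ in $\bPi$ is $\bPi^{(1)}=(-A_3,-B_3,A_1+B_2)-m\bM$, and
\begin{equation}\label{lead}
Q_2=2u^3+[p^2-I_1-(M_3-m)^2]u^2+I_0u+\dots,\qquad Q_4=u^4-I_1u^3+I_3u^2+\dots,
\end{equation}
where
\begin{align*}
I_0&=\bA^2+\bB^2+2b^2A_1+2a^2B_2-p^2\bM^2-2mN,\\
I_1&=M_1^2+M_2^2+2mM_3-2(A_1+B_2),\\
I_3&=(\bPi^{(1)})^2+2(A_1B_2-A_2B_1-NM_3)-2\bM\cdot(M_1\bA+M_2\bB)-b^2M_1^2-a^2M_2^2 .
\end{align*}
Let also
\begin{gather*}
4Z_1=M_1^2-M_2^2+2(A_1-B_2)-r^2,\qquad 4Z_2=2M_1M_2+2(A_2+B_1),\\
4Z_0=4\{Z_1,Z_2\}=M_3(M_1^2+M_2^2-p^2)+2(M_1A_3+M_2B_3+N),\\
K=Z_1^2+Z_2^2+(M_3-m)Z_0-\tfrac14(M_3-m)^2(M_1^2+M_2^2).
\end{gather*}
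Expanding both sides, one checks the identity in eleven variables
\begin{equation}\label{Kid}
4K=\tfrac14(I_1+p^2)^2+I_0-I_3-a^2b^2 .
\end{equation}
On $\mP^6$ we have $I_1=4H-2\lambda^2$ and $I_0=\ve^2p^2-I_2$, where
\[
I_2=(\bM\cdot\bda)^2+(\bM\cdot\bdb)^2+2mN-2b^2A_1-2a^2B_2 .
\]
The functions $I_1,I_2,4K$ are the integrals denoted by $H,G,K$ in \cite{RyabJGP}. By \eqref{Kid} we may take $J=(I_1,I_2,I_3):\mP^6\to\bbR^3$ as the integral map. We write $\mC$ for its critical set and $\rk J(x)$ for the rank of its differential.

By \eqref{vars}, the matrix $L$ with $u=0$, $\zeta=\ve$ annihilates $(\bda,-1,0)$ and $(\bdb,0,-1)$. Hence its adjugate matrix is zero, and all first derivatives of $\det L$ vanish. This gives on $\mP^6$ (for $\ve=0$ by continuity)
\begin{equation}\label{perm}
R=R_u=R_v=0\ \text{ at }\ (u,v)=(0,\ve^2),\qquad \rmd Q_4(0)=\ve^2\rmd Q_2(0).
\end{equation}
Here and below $\rmd$ is the differential in the eleven variables. The first equalities describe the permanent singular point of the spectral curve, and they determine the coefficients omitted in \eqref{lead}:
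\begin{equation}\label{QQ}
\begin{aligned}
Q_2&=2u^3+(p^2-I_1-4\lambda^2)u^2+(\ve^2p^2-I_2)u+2\ve^2a^2b^2,\\
Q_4&=u^4-I_1u^3+I_3u^2-\ve^2I_2u+\ve^4a^2b^2 .
\end{aligned}
\end{equation}
We blow this point up. From now on $v,\sigma,t$ are the following functions of two parameters $u,s$:
\[
v=\ve^2-us,\qquad \sigma=s+1,\qquad t=u-v=u\sigma-\ve^2 .
\]
Then $R=u^2\Phi(u,s)$, where
\begin{equation}\label{Phi}
\Phi=q(s,t)+4\lambda^2v,\qquad q=I_3-tI_1-sI_2+(t+a^2s)(t+b^2s)-\ve^2p^2 .
\end{equation}
For fixed $u,s$ the function $\Phi$ is a first integral. Its discriminant with respect to $s$ is the polynomial $\Delta(u)=(Q_2^2-4\kappa_1\kappa_2Q_4)/u^2$. By \eqref{QQ} and \eqref{Kid},
\begin{equation}\label{Del}
\Delta=-16\lambda^2u^3+\dots,\qquad\text{and}\quad \Delta=16Ku^2+\dots\quad\text{if }\lambda=0 .
\end{equation}
Primes will denote derivatives in $u$. Subscripts of $R,\Phi,q,L$ denote partial derivatives.

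Finally, recall the notion of type \cite{BolFom}. Let $\rk J(x)=3-k$, and let $\mathcal T$ be the span of the vectors $\sgrad I_j(x)$. The linear combinations $F$ of the integrals with $\sgrad F(x)=0$ form a $k$-dimensional space. The linearizations $\mA_F$ of the fields $\sgrad F$ at $x$ commute, vanish on $\mathcal T$, and take values in its skew-orthogonal complement $\mathcal T^\perp$. The point is \textit{non-degenerate} if they induce a Cartan subalgebra of $sp(\mathcal T^\perp/\mathcal T)$. This subalgebra splits into components ``center'', ``saddle'' and ``focus'', which constitute the \textit{type} of $x$.

\section{The rank of the integral map}\label{sec3}
Fix $x\in\mP^6$. By \eqref{lead} and \eqref{perm}, the covectors
\[
\omega(u)=\rmd Q_2(u),\qquad \psi(u)=\frac{\rmd Q_4(u)-\ve^2\rmd Q_2(u)}{u}
\]
are polynomials in $u$ of degree at most two. They are read off from the following components along $\rmd\bM,\rmd\bA,\rmd\bB,\rmd N$ (the component along $\rmd m$ is $u$ times the last one):
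\begin{equation}\label{dQ}
\begin{aligned}
\tfrac12\rmd Q_2&=\bigl(-\kappa_1\kappa_2\bM,\ \ \kappa_2\bA_u,\ \ \kappa_1\bB_u,\ \ -N_u\bigr),\\
\tfrac12\rmd Q_4&=\bigl(-N_u\bPi-\kappa_2(\bM\cdot\bA_u)\bA_u-\kappa_1(\bM\cdot\bB_u)\bB_u,\\
&\qquad \bB_u\times\bPi-\kappa_2(\bM\cdot\bA_u)\bM,\ \ \bPi\times\bA_u-\kappa_1(\bM\cdot\bB_u)\bM,\ \ -\bM\cdot\bPi\bigr).
\end{aligned}
\end{equation}
Let $\delta(u)$ be the greatest common divisor of the components of $\omega\wedge\psi$. Define
\[
\mm_0=\{\bM\cdot\bda=\bM\cdot\bdb=0\}\ \text{ if }\ve=0,\qquad \mm_1=\{Z_1=Z_2=0\}\ \text{ if }\lambda=0 ,
\]
and let $\mm_0$ be empty for $\ve\ne0$ and $\mm_1$ be empty for $\lambda\ne0$. The set $\mm_1$ is the extension of the first Appelrot class \cite{RyabTMF,Kh14}.

\begin{theorem}\label{th1}
The sets $\mm_0$ and $\mm_1$ consist of critical points. At every other point of $\mP^6$ we have $\delta\not\equiv0$ and
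\[
\rk J=3-\deg\delta .
\]
At the points of $\mm_1\setminus\mm_0$ with $Z_0\ne0$ we have $\delta\not\equiv0$ and $\rk J=2-\deg\delta$.
\end{theorem}

For the proof we place $\omega$ and $\psi$ in the kernel of a linear pencil. Let $\iota:\mP^6\to\bbC^{11}$ be the map $x\mapsto(\bM,\bA,\bB,N,m)$, and let $\bbW$ be the space of covectors
\[
Y=X+\theta\,\rmd m,\qquad X=X_M\cdot\rmd\bM+X_A\cdot\rmd\bA+X_B\cdot\rmd\bB+\eta\,\rmd N .
\]
Inside Poisson brackets, $Y$ stands for the corresponding linear function restricted to $\mP^6$. Put
\[
\chi=X_A\cdot\be_2-X_B\cdot\be_1,\qquad \ell=\rmd m-\rmd M_3 .
\]
Let $\mB_u(X,\tilde X)$ be the skew form given by the right-hand side of \eqref{brm} with $\Omega(u),\Gamma(u)$. From \eqref{br} and \eqref{shift} we obtain
\begin{equation}\label{Bu}
\mB_u=\mB_0+u\mB^{(1)}+u^2\chi\wedge\eta,\qquad \mB_u(\rmd M_3,X)=\mB_0(\rmd M_3,X)-u\chi .
\end{equation}
To remove the quadratic term we add one more coordinate $\varphi$. Embed $\bbW$ in the \mbox{12-dimensional} space $\bbV=\{(X,\theta,\varphi)\}$ as the hyperplane $\varphi=\mB_0(\rmd M_3,X)$, and define on $\bbV$
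\begin{equation}\label{Pu}
P_u=\mB_u-(\varphi-u\chi)\wedge(\theta-u\eta)=P_0+uP_\infty,\qquad P_\infty=\mB^{(1)}+\chi\wedge\theta+\varphi\wedge\eta .
\end{equation}

\begin{lemma}\label{le1}
{\rm(i)} For finite $u$, the kernel of $P_u$ lies in $\bbW$ and consists of the covectors $X+u\eta\,\rmd m$ with $X\in\ker\mB_u$. It contains $\omega(u)$ and $\psi(u)$.

{\rm(ii)} For $Y,\tilde Y\in\bbW$ we have $\{Y,\tilde Y\}=P_0(Y,\tilde Y)$. If $Y,\tilde Y\in\ker P_u$, then
\begin{equation}\label{brk}
\{Y,\tilde Y\}=-u\,\mB'_u(X,\tilde X).
\end{equation}

{\rm(iii)} $\ell\in\ker P_\infty$. On $\mm_1$ also $\rmd Z_1,\rmd Z_2\in\ker P_\infty$.
\end{lemma}

\begin{proof}
(i) In the coordinates $X,\ \theta-u\eta,\ \varphi-u\chi$ the form $P_u$ splits. So its kernel is given by $X\in\ker\mB_u$, $\theta=u\eta$, $\varphi=u\chi$. By \eqref{Bu} these vectors lie in $\bbW$. The last claim holds because $Q_2,Q_4$ are Casimir functions.

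(ii) On $\bbW$ we have $P_0(Y,\tilde Y)=\mB_0(X+\theta\,\rmd M_3,\tilde X+\tilde\theta\,\rmd M_3)$. This is the Poisson bracket, since $m-M_3$ is constant on $\mP^6$. On $\ker P_u$ we have $P_0=-uP_\infty$, and differentiation of \eqref{Pu} shows that $P_\infty=\mB'_u$ there.

(iii) By \eqref{Bu}, $P_\infty(\ell,\cdot)=\chi-\chi=0$. For a covector with $\eta=\theta=\chi=0$, the values of $P_\infty(Y,\cdot)$ on the basis vectors belonging to $X_M,X_A,X_B,\eta$ are
\begin{gather*}
\be_1\times X_A+\be_2\times X_B,\qquad \be_1\times X_M-\bM\times X_A-mX_B,\\
\be_2\times X_M-\bM\times X_B+mX_A,\qquad (\bB+a^2\be_2)\cdot X_A-(\bA+b^2\be_1)\cdot X_B+\varphi ,
\end{gather*}
and the remaining two values are zero. Take $Y=\rmd Z_j$, so that $\varphi=\{M_3,Z_j\}$, and let $m=M_3$. The first three expressions vanish. The last one equals $2Z_2$ for $j=1$ and $-2Z_1$ for $j=2$.
\end{proof}

\begin{lemma}\label{le2}
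Suppose that $\omega\wedge\psi$ is a non-zero polynomial of degree $d$. Let $\Lambda$ be the span of the coefficients of $\omega$ and $\psi$. Then

{\rm(i)} $\dim\Lambda=d-\deg\delta+2$;

{\rm(ii)} $\Lambda\cap\ker P_0$ is a plane, and $\Lambda\cap\ker P_\infty$ is the plane defined by the leading coefficient of $\omega\wedge\psi$;

{\rm(iii)} if $Y_0\in\ker P_0$, $Y_\infty\in\ker P_\infty$ and $Y_0+Y_\infty\in\Lambda$, then $Y_0,Y_\infty\in\Lambda$.
\end{lemma}

\begin{proof}
For $\kappa_1\kappa_2\ne0$, \eqref{brm} is the bracket of $so(5,\bbC)$, with basic invariants $Q_2,Q_4$. By Kostant's theorem \cite{Kos}, the differentials of the basic invariants of a complex semisimple Lie algebra are independent exactly at its regular elements. Hence for all but finitely many $u$ the kernel of $P_u$ is the plane spanned by $\omega(u),\psi(u)$, and $\Lambda$ is the sum of these planes.

Regard $P_u$ as a pencil of maps $\bbV\to\bbV^*$ and bring it to the Kronecker form \cite[Ch.~XII]{Gan}. It becomes a direct sum of three pencils defined on subspaces $\bbV_1,\bbV_2,\bbV_3$. The third is injective for generic $u$. For $i=1,2$ there is a basis $f^i_0,\dots,f^i_{k_i}$ of $\bbV_i$ such that the kernel on $\bbV_i$ is spanned by $f^i(u)=\sum_j u^jf^i_j$ for finite $u$, and by $f^i_{k_i}$ for $u=\infty$. Therefore $\Lambda=\bbV_1\oplus\bbV_2$ and, up to a constant factor, $\omega\wedge\psi=\delta\,f^1\wedge f^2$. Thus $k_1+k_2=d-\deg\delta$, and (i), (ii) follow. In (iii) the $\bbV_3$-components of $Y_0$ and $-Y_\infty$ coincide. This vector is annihilated by all $P_u$, so it is zero.
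\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
On $\mm_1$ we have $\sgrad K=0$. Let $\ve=0$. The flow of $\bM\cdot\bda$ fixes $\bM,\bda$ and has $\dot\bdb=\bdb\times\bda$, and similarly for $\bM\cdot\bdb$. It follows that on $\mm_0$ both functions commute with $\bM,\bA,\bB,N$. So the fields $\sgrad I_j$ are tangent to $\mm_0$. Since $\{\bM\cdot\bda,\bM\cdot\bdb\}=-N$, the dense part $\bM\ne0$ of $\mm_0$ is a symplectic 4-manifold. The three fields span an isotropic subspace, so they are dependent there. Hence $\mm_0\subset\mC$.

Outside $\mm_0$ the map $\iota$ is an immersion. Indeed, let $(\tilde\bM,\tilde\bda,\tilde\bdb)$ be a tangent vector in the kernel of its differential. Then $\tilde\bM=0$, and the matrix $\ve+\widehat\bM$ annihilates $\tilde\bda,\tilde\bdb$. For $\ve\ne0$ this matrix is invertible. For $\ve=0$ we get $\tilde\bda=c_1\bM$, $\tilde\bdb=c_2\bM$, and tangency to $\mP^6$ gives
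\[
c_1\bM\cdot\bda=c_2\bM\cdot\bdb=c_1\bM\cdot\bdb+c_2\bM\cdot\bda=0 .
\]
Outside $\mm_0$ this forces $c_1=c_2=0$.

Thus $\iota^*$ maps $\bbW$ onto the complexified cotangent space of $\mP^6$. The Poisson bracket on that space is non-degenerate, so $\ker\iota^*=\ker P_0\oplus\bbC\ell$. By \eqref{QQ}, $\iota^*\Lambda$ is spanned by the differentials of $I_1,I_2,I_3$ on $\mP^6$. Lemma~\ref{le2} now gives
\begin{equation}\label{rk}
\rk J=\begin{cases}d-\deg\delta-1,&\ell\in\Lambda,\\ d-\deg\delta,&\ell\notin\Lambda .\end{cases}
\end{equation}
Moreover, $\ell\in\Lambda$ if and only if $\ell$ lies in the plane of the leading coefficient of $\omega\wedge\psi$.

By \eqref{lead}, the coefficients of $u^2$ in $\omega$ and $\psi$ are $-\rmd I_1+4\lambda\ell$ and $-\rmd I_1$. For $\lambda\ne0$ this gives $d=4$ and $\ell\in\Lambda$. For $\lambda=0$ the difference $\psi-\omega$ has degree at most one, and its coefficient of $u$ is $\rmd(I_3-I_0)+\ve^2\rmd I_1$. By \eqref{Kid}, the coefficient of $u^3$ in $\omega\wedge\psi$ is then
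\[
4\,\rmd I_1\wedge\rmd K=4\,\rmd I_1\wedge(2Z_1\rmd Z_1+2Z_2\rmd Z_2-Z_0\ell).
\]
The covectors $\rmd I_1,\rmd Z_1,\rmd Z_2,\ell$ are independent, as their components along $\rmd\bA,\rmd\bB$ show. So outside $\mm_1$ we have $d=3$, $\ell\notin\Lambda$. On $\mm_1\cap\{Z_0\ne0\}$ we have $d=3$, $\ell\in\Lambda$. In each case \eqref{rk} gives the stated rank.
\end{proof}

We shall also use the covector $\Xi(u,s)=\psi(u)+s\,\omega(u)$. It satisfies $u\,\Xi=\rmd R$, so $\iota^*\Xi$ is $u$ times the differential of $\Phi$ on $\mP^6$. Since $P_0\Xi=-uP_\infty\Xi$, we get
\begin{equation}\label{ham}
\{\Phi(u,s),Y\}=-P_\infty(\Xi(u,s),Y)\qquad(Y\in\bbW),
\end{equation}
first for $u\ne0$ and then, by continuity, for all $u$. In particular, outside $\mm_0$ the equality $\Xi(u,s)=0$ implies $\sgrad\Phi(u,s)=0$.

\section{The critical subsystems}\label{sec4}
We now describe the roots of $\delta$. Until Theorem~\ref{th3}, the value $u=0$ is excluded when $\ve=0$.

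We call $(u,s)\in\bbC^2$ a \textit{singular pair of the first kind} of the point $x$ if $v=0$ and $\pi=0$. The latter condition reads
\begin{equation}\label{first}
\ve\,\bM\cdot\bda+uM_1=0,\qquad \ve\,\bM\cdot\bdb+uM_2=0,\qquad \bA_u\times\bB_u=N_u\bM .
\end{equation}
We call $(u,s)$ a \textit{singular pair of the second kind} if
\begin{equation}\label{second}
v\ne0,\qquad u^{-1}\adj L=0 ,
\end{equation}
where $\adj$ is the adjugate matrix and the sign of $\zeta=\sqrt v$ is immaterial. For $u\ne0$ this means $\rk L\leqslant3$. For $u=0$ we take the limit with $s$ fixed. By \eqref{lax}, singular pairs are constant along trajectories.

Let $T$ be an invertible $3\times3$ submatrix of $L$, and denote its Schur complement by $uS$. Block inversion gives
\[
\det L=\pm u^2\det T\det S,\qquad \adj L=\pm u\det T\,(V\adj S\;U^T+u\det S\;\tilde T).
\]
Here $\tilde T$ is $T^{-1}$ bordered by zeros, and $U,V$ are $5\times2$ matrices of rank two. When $uS=0$, the columns of $U$ and $V$ span the left and the right kernel of $L$. Consequently
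\begin{equation}\label{schur}
\zeta\Phi=\pm\det T\det S,\qquad \zeta\,\Xi=\pm\det T\,\tr(\adj S\;U^T\rmd\Omega\,V)+O(u\det S).
\end{equation}
For the upper left block we have $\det T=\zeta(v+\bM^2)$ and $\adj T=v-\zeta\widehat\bM+\bM\bM^T$. Using \eqref{vars} we find
\[
\det T\cdot S=\begin{pmatrix}n_1&n_3-\zeta n_4\\ n_3+\zeta n_4&n_2\end{pmatrix},
\]
where
\begin{equation}\label{nn}
\begin{aligned}
n_1&=s(\bM\cdot\bda)^2+2\ve M_1\,\bM\cdot\bda+uM_1^2+v(2A_1+a^2s+t-\bM^2),\\
n_2&=s(\bM\cdot\bdb)^2+2\ve M_2\,\bM\cdot\bdb+uM_2^2+v(2B_2+b^2s+t-\bM^2),\\
n_3&=s(\bM\cdot\bda)(\bM\cdot\bdb)+\ve\,\bM\cdot(M_2\bda+M_1\bdb)+uM_1M_2+v(A_2+B_1),\\
n_4&=sN+(u+A_1+B_2)M_3-M_1A_3-M_2B_3-m(v+\bM^2).
\end{aligned}
\end{equation}
So for $v(v+\bM^2)\ne0$ condition \eqref{second} is the system $n_1=n_2=n_3=n_4=0$ of four equations with two parameters. This applies in particular near $u=0$, where $S$ is analytic and \eqref{schur} remains valid.

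The case $\omega(u)=0$ needs separate attention. We have $\Omega(u)\ne0$, since otherwise $\bM=0$, $\ve\bda=-u\be_1$, $\ve\bdb=-u\be_2$, which is impossible for $a\ne b$. Then \eqref{dQ} shows that $\omega(u)=0$ exactly when $\Omega(u)$ and $\Gamma(u)$ have a common null vector. This happens for $u=-a^2$ on $\mR_a$ and for $u=-b^2$ on $\mR_b$, where
\[
\mR_a=\{\bA=a^2\be_1,\ N=a^2m\},\qquad \mR_b=\{\bB=b^2\be_2,\ N=b^2m\}.
\]
On these sets $\alpha_1=\ve$ and $\beta_2=\ve$ respectively; the corresponding motions were found in \cite{RSK}. On $\mR_a$, for $u=-a^2$, the fourth row and column of $L$ vanish. The remaining minor is
\begin{equation}\label{rho}
\rho(v)=-\kappa_2v^2+(\bB_u^2-\kappa_2\bM^2)v+(\bM\cdot\bB_u)^2,\qquad \kappa_2=-r^2 .
\end{equation}
Its discriminant is $|\bB_u-r\bM|^2|\bB_u+r\bM|^2$, so its roots are real and non-positive. On $\mR_b$ one replaces $\bB_u,\kappa_2$ by $\bA_u$ and $\kappa_1=r^2$. The roots are then real with non-positive product.

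\begin{lemma}\label{le3}
At a singular pair $\Xi(u,s)=0$. A number $u$ is a root of $\delta$ if and only if it belongs to a singular pair $(u,s)$. If $u$ is real, so is $s$.
\end{lemma}

\begin{proof}
The first claim follows from $\rmd Q_4=2\Gamma(\pi,\rmd\pi)$ and $\zeta u\,\Xi=\tr(\adj L\;\rmd\Omega)$. It implies $\delta(u)=0$. Conversely, let $\delta(u)=0$. If $\omega(u)=0$, the singular pairs over $u$ correspond to the roots of $\rho$, which are real. So let $\omega(u)\ne0$. Then $\Xi(u,s)=0$ for a unique $s$, which is real if $u$ is. We show that this pair is singular.

Let $u\ne0$ and $v\ne0$. Then $\rmd R=0$ means that $\adj L$ is symmetric. If $\rk L=5$, then $L$ is symmetric and $\Omega=0$. If $\rk L=4$, then $\adj L=ww^T$ with $w\ne0$ and $Lw=L^Tw=0$, so $\Omega w=\Gamma w=0$. Both cases are excluded, and $\rk L\leqslant3$.

Let $v=0$, so that $\Gamma(\pi,\rmd\pi)=0$. The map $\Omega\mapsto\pi$ is $SL_5$-equivariant, hence a submersion wherever $\pi\ne0$. So $\pi\ne0$ would give $\Gamma\pi=0=\Omega\pi$, which is excluded.

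Let $u=0$. The left and right kernels of $L$ meet trivially, so the four covectors $U^T\rmd\Omega\,V$ are independent. Then \eqref{schur} gives $S=0$.
\end{proof}

\begin{prop}\label{pr1}
At a singular pair of the first kind $Q_4=Q_4'=0$. At a singular pair of the second kind $\Phi=\Phi_u=\Phi_s=0$, and therefore $\Delta=\Delta'=0$. In the latter case $\sigma=0$ is possible only for $\lambda=0$, and for $\sigma\ne0$
\begin{equation}\label{surf}
\begin{gathered}
I_1=2t+p^2s-\frac{4\lambda^2s}{\sigma},\qquad I_2=p^2t+2a^2b^2s-\frac{4\lambda^2u}{\sigma},\\
I_3=\ve^2p^2+(t+a^2s)(t+b^2s)-\frac{4\lambda^2(\ve^2+us)}{\sigma}.
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
The function $Q_4$ is quadratic in $\pi$. At a pair of the second kind $\Phi$ vanishes to the second order, because $\adj L=0$ if $u\ne0$, and by \eqref{schur} if $u=0$. From \eqref{Phi},
\begin{equation}\label{der}
\Phi_u=\sigma q_t-4\lambda^2s,\qquad \Phi_s=uq_t+q_s-4\lambda^2u .
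\end{equation}
Thus $\sigma=0$ implies $\lambda=0$. Otherwise $q_t=4\lambda^2s/\sigma$ and $q_s=4\lambda^2u/\sigma$, which together with $\Phi=0$ gives \eqref{surf}.
\end{proof}

Let $\mO$ and $\mN$ be the sets of points having a \textit{real} singular pair of the first and of the second kind respectively. Let $\mL=\{M_1=M_2=\alpha_3=\beta_3=0\}$ be the manifold of pendulum motions. All three sets are invariant.

\begin{theorem}\label{th2}
For $\ve\ne0$ and any $\lambda$, the critical set of the GTFG system is
\[
\mC=\mL\cup\mO\cup\mN\cup\mm_1 .
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{th1} and Lemma~\ref{le3}, a point outside $\mm_1$ is critical if and only if it has a singular pair. On $\mL$ we have $\bda\times\bdb=\pm ab\,\be_3$, and \eqref{first} reduces to one equation
\begin{equation}\label{pend}
u^2-\tfrac12I_1u\pm\ve^2ab=0 .
\end{equation}
So all four sets lie in $\mC$.

It remains to consider a point $x\notin\mm_1$ with a non-real singular pair. Then $u\ne\bar u$, and the conjugate pair is also singular. The pair is not of the second kind, since by \eqref{Del} the polynomial $\Delta$ has degree 2 or 3 and cannot have two multiple roots. Hence \eqref{first} holds for two values of $u$. Its first four scalar equations are linear in $u$, so their slopes $M_1$, $M_2$, $-A_3-mM_1$, $-B_3-mM_2$ vanish. For $M_1=M_2=0$ we have $A_3=\ve\alpha_3$ and $B_3=\ve\beta_3$. Thus $x\in\mL$.
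\end{proof}

With Proposition~\ref{pr1} this proves, for $\ve\ne0$, that the bifurcation diagram lies in the discriminant surfaces listed in \cite{RyabJGP}.

Let us compare the result with the known subsystems. The extension $\mm_3$ of the fourth Appelrot class is the closure of the set where
\[
\operatorname{Im}\frac{\bM\cdot\bda+\mathrm{i}\,\bM\cdot\bdb}{M_1+\mathrm{i}M_2}
\]
vanishes together with its time derivative. It lies in $\mC$ by \cite[Theorem 3]{Kh14}. For $\lambda=0$, the other two subsystems of \cite{RyabTMF,Kh14} are generated by the integrals
\[
\Psi_2=(p^2I_1-2I_2+r^4)^2-16r^4K,\qquad \Psi_4=(I_1+p^2+2\ve^2)^2-16K .
\]
We take them in the form $\mm_j=\{\Psi_j=0,\ \sgrad\Psi_j=0\}\subset\mC$, $j=2,4$.

\begin{prop}\label{pr2}
Let $\ve\ne0$. Then $\mC=\mL\cup\mm_3\cup\mN$ for $\lambda\ne0$, and
\[
\mC=\mL\cup\mm_1\cup\mm_2\cup\mm_3\cup\mm_4\qquad\text{for }\lambda=0 .
\]
\end{prop}

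\begin{proof}
Along a trajectory in $\mO$ the above ratio equals $-u/\ve$ wherever it is defined. By analyticity the trajectory lies in $\mm_3$, unless $M_1=M_2\equiv0$ on it. In the latter case \eqref{mot} gives $A_3=B_3=0$. Hence $\mO\subset\mm_3\cup\mL$.

Let $\lambda=0$. By \eqref{Kid} and \eqref{Phi}, the value of $q(s,t)$ at its unique critical point is $\Psi_2/(4r^4)$, and $q(-1,-\ve^2)=\Psi_4/4$. At a point of $\mN$ we have $\Phi=0$ and $\sgrad\Phi=0$. If $\sigma=0$, then $\Phi=\Psi_4/4$ and the point lies in $\mm_4$. If $\sigma\ne0$, then $q_s=q_t=0$ by \eqref{der}. So $\Phi$ and $\Psi_2/(4r^4)$ have the same value and differential at the point, and it lies in $\mm_2$.
\end{proof}

For the problem without potential the value $u=0$ has to be added.

\begin{theorem}\label{th3}
For $\ve=0$ and any $\lambda$,
\[
\mC=\mN\cup\mm_0\cup\mm_1\cup\{M_1=M_2=0\}\cup\{I_3=0,\ \sgrad I_3=0\}.
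\]
\end{theorem}

The last two sets are the subsystems found in \cite{RyabJGP}.

\begin{proof}
Now $\pi=u\,(\bPi^{(1)}+u\be_3,\,M_2,\,-M_1)$ and $\psi=2\Gamma(\pi/u,\rmd\pi)$. If $M_1=M_2=0$, then $\psi$ vanishes at $u=I_1/2$. So all five sets lie in $\mC$.

Conversely, let $x\in\mC\setminus(\mm_0\cup\mm_1)$ and $\delta(u)=0$. If $u\ne0$, there is a singular pair over $u$. If it is of the first kind, then $M_1=M_2=0$. If it is of the second kind, it is real by \eqref{Del}, and $x\in\mN$.

Let $u=0$. Since $\bM\ne0$, we have $\omega(0)\ne0$, and $\Xi(0,s)=0$ for some $s$. The components of this equation along $\rmd\bA$ and $\rmd N$ are
\[
\bB\times\bPi^{(1)}-b^2M_1\bM+sb^2\bA=0,\qquad \bM\cdot\bPi^{(1)}+sN=0 .
\]
Take the scalar product of the first with $\bA$ and use $\bA\times\bB=N\bM$, $\bM\cdot\bA=0$. We get $0=s(b^2\bA^2-N^2)=sa^2(\bM\cdot\bdb)^2$. In the same way $s(\bM\cdot\bda)^2=0$. Hence $s=0$ and $\psi(0)=0$. As $\Phi(0,0)=I_3$, formula \eqref{ham} gives $\sgrad I_3=0$. Evaluating $\psi(0)$ on the variation $\Omega'$ gives $I_3=\Gamma(\pi',\pi')=0$.
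\end{proof}

\section{The types of critical points}\label{sec5}
In this section and the next, $\ve\ne0$. For a singular pair $(u,s)$ of $x$, the field $\sgrad\Phi(u,s)$ vanishes at $x$, so its linearization $\mA_\Phi$ is defined.

\begin{theorem}\label{th4}
The characteristic polynomial of $\mA_\Phi$ is $\mu^4(\mu^2-C)$. For a pair of the first kind
\begin{equation}\label{C1}
C=2Q_2Q_4''/u^2 .
\end{equation}
For a pair of the second kind
\begin{equation}\label{C2}
C=4v(\Phi_{us}^2-\Phi_{uu}\Phi_{ss})=2v\Delta'' .
\end{equation}
The last value equals $64\,vK$ if $\sigma=0$, and otherwise
\begin{equation}\label{C3}
C=4v\Bigl[r^4\sigma^2-8\lambda^2(p^2+2u)+\frac{16\lambda^4}{\sigma^2}\Bigr].
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $u\ne0$. We shall write the quadratic part of $\Phi=R/u^2$ at $x$ in terms of a few linear functions from $\ker P_u$, whose brackets are given by \eqref{brk}. The linearized flow induces a linear system for these functions. This system has the same non-zero eigenvalues as $\mA_\Phi$, because the two operators are products of the same two maps in opposite orders.

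\textit{The first kind.} Choose a unimodular basis of $\bbC^5$ whose first three vectors span $\ker\Omega(u)$ and in which $\Omega_{45}=1$. In this basis let $\bj=(\Omega_{23},\Omega_{31},\Omega_{12})$ and $g=(\Gamma_{ik})_{i,k\leqslant3}$. By \eqref{brm} the components of $\bj$ belong to $\ker P_u$, and
\[
\mB'_u(j_i,j_k)=\epsilon_{ikl}(g\bj')_l .
\]
The terms of $\det L$ of lowest order in $\zeta$ and in the variation of $\Omega$ are $\zeta^3\det g+\zeta\,\bj\cdot g\bj$. Hence $Q_2=-\det g$, the quadratic part of $Q_4$ is $\bj\cdot g\bj$, and $Q_4''=2\,\bj'\cdot g\bj'$. The induced system has the matrix
\[
\bj\mapsto-2u^{-1}(g\bj')\times(g\bj).
\]
Its eigenvalues are $0,\pm\mu$ with $\mu^2=-4u^{-2}\det g\;(\bj'\cdot g\bj')$. This is \eqref{C1}.

\textit{The second kind.} If $\rk L<3$, then $\det L$ vanishes to the third order, so $\mA_\Phi=0$ and \eqref{C2} gives $C=0$. Let $\rk L=3$, and freeze $U,V$ at $x$. We use the following consequence of the skew symmetry of $\Omega$:
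\begin{equation}\label{orth}
\Omega w=-\zeta\Gamma w,\quad \Omega\tilde w=-\tilde\zeta\Gamma\tilde w,\quad \zeta+\tilde\zeta\ne0\quad\Longrightarrow\quad\Gamma(w,\tilde w)=\Omega(w,\tilde w)=0 .
\end{equation}
The columns of $V$ belong to $\zeta$ and those of $U$ to $-\zeta$. So both forms vanish on each of the two kernels.

Let $D$ be the variation of the $2\times2$ matrix $U^T\Omega V$, and put $g=U^TL_\zeta V$, $l=U^TL_uV$. By \eqref{brm} the entries of $D$ belong to $\ker P_u$. In $\mB_u(D_{ij},D_{kn})$ the first two terms of \eqref{brm} are products of two vanishing factors. The other two give
\[
\mB'_u(D_{ij},D_{kn})=g_{in}l_{kj}-g_{kj}l_{in}.
\]
By \eqref{schur}, the quadratic part of $\Phi$ in $D$ and in the increments $\hat u,\hat\zeta$ of $u,\zeta$ is $c\det(D+\hat u\,l+\hat\zeta g)$ with a constant $c$. So the induced system is
\[
\dot D=uc\,(g\,\adj D\;l-l\,\adj D\;g).
\]
If $g$ is invertible, a change of $U$ makes it the unit matrix, and then $\dot D=uc\,[l,D]$. The eigenvalues are $0,0,\pm uc\,(l_1-l_2)$, where $l_1,l_2$ are the eigenvalues of $l$. Thus, in the coordinates $u,\zeta$,
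\[
C=u^2c^2(l_1-l_2)^2=u^2(\Phi_{u\zeta}^2-\Phi_{uu}\Phi_{\zeta\zeta}).
\]
The resulting expression for the characteristic polynomial is a polynomial identity in $g,l$, so it holds for singular $g$ as well. Since $\partial s/\partial\zeta=-2\zeta/u$ and $\Delta=\Phi_s^2-2\Phi\Phi_{ss}$, we obtain \eqref{C2}.

\textit{The case $u=0$.} The above calculation is algebraic and holds for complex $\bM,\bda,\bdb,\lambda$. It is therefore enough to approximate our solution of the system $n_1=\dots=n_4=0$ by complex solutions with $u\ne0$, allowing $a,b,\lambda$ to vary.

Drop the condition $\bda\cdot\bdb=0$ and add $sv\,\bda\cdot\bdb$ to $n_3$. The system is then invariant under the group $SO(2,\bbC)$ which rotates all vectors about $\be_3$ and mixes $\bda,\bdb$ by the same rotation. Since $a\ne b$, a small element of this group restores orthogonality at any nearby solution. In $\bbC^{12}(\bM,\bda,\bdb,\lambda,u,s)$ every component of the solution set has dimension at least 8. We claim that near our point its part with $u=0$ has dimension at most 7.

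Fix $\bM,s$. The equation $n_4=0$ determines $\lambda$, so we must show that $n_1=n_2=n_3=0$ defines a set of dimension at most 3 in $\bbC^6(\bda,\bdb)$. For $s\ne0$ the leading terms of these equations are, up to the factor $s$, the scalar products of $\bda,\bdb$ in the non-degenerate form $\ve^2+\bM\bM^T$. They vanish only when $\bda,\bdb$ lie on one isotropic line, which is a set of dimension 3. For $s=0$ the equations are linear. Their linear parts are proportional to $\bda\cdot\mathbf p_1$, $\bdb\cdot\mathbf p_2$, $\bda\cdot\mathbf p_2+\bdb\cdot\mathbf p_1$, where $\mathbf p_i=\adj(\ve+\widehat\bM)\be_i$, and are independent. This proves the claim, and \eqref{C2} follows by continuity.

Finally, \eqref{der} gives $\Phi_{uu}=2\sigma^2$, $\Phi_{ss}=2\kappa_1\kappa_2$ and $\Phi_{us}=q_t+\sigma(p^2+2u)-4\lambda^2$. For $\sigma\ne0$ we substitute $q_t=4\lambda^2s/\sigma$ and get \eqref{C3}. For $\sigma=0$ we have $\lambda=0$ and $q_t^2=(I_1+p^2+2\ve^2)^2=16K$.
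\end{proof}

\begin{lemma}\label{le4}
If $C\ne0$ for all singular pairs over a root $u$ of $\delta$, then their number equals the multiplicity of this root.
\end{lemma}

\begin{proof}
Let $\omega(u)\ne0$, so that there is one pair. If the root is multiple, then $\omega\wedge\partial_u\Xi=0$. Hence the derivative of $\Xi$ in some direction $(1,s')$ vanishes. We show that then $C=0$.

For a pair of the second kind we may assume $\rk L=3$. The covectors $U^T\rmd\Omega\,V$ are independent, so by \eqref{schur} the derivative of $S$ in this direction vanishes. Then the Hessian of $\Phi$ in $(u,s)$ is degenerate, and $C=0$. For a pair of the first kind we get $2\Gamma(\pi',\rmd\pi)=v'\rmd Q_2$. Evaluating this on $\Omega$ and on $\Omega'$ gives $v'Q_2=0$ and $Q_4''=v'\rmd Q_2(\Omega')$. So again $C=0$.

Let $\omega(u)=0$, say $x\in\mR_a$. Near $u=-a^2$ the quantities $\bA_u,N_u$ are of order $\kappa_1$, and \eqref{RQ} gives $R=-\kappa_1\rho(v)+O(\kappa_1^2)$. At a root $v$ of $\rho$ we obtain
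\begin{equation}\label{CR}
C=\frac{4v}{u^2}\Bigl(\frac{\partial\rho}{\partial v}\Bigr)^2 ;
\end{equation}
for $v=0$ this holds because $Q_2(-a^2)=0$. So $\rho$ has two distinct non-zero roots, and there are two pairs. Both $\rmd Q_2$ and $\rmd Q_4$ vanish at $u=-a^2$. By \eqref{dQ}, the components of their $u$-derivatives along $\rmd\bM,\rmd\bB$ are
\[
2(-\kappa_2\bM,\ \bB_u),\qquad -2(\bM\cdot\bB_u)(\bB_u,\ \bM).
\]
These are dependent only if $\bM\cdot\bB_u=0$, or if $\bB_u=k\bM$ with $k^2=-\kappa_2$. In the first case $\rho$ has a zero root, and in the second a double root. Hence they are independent, and the multiplicity is two. The case of $\mR_b$ is the same.
\end{proof}

To include $\mm_1$, we agree that each of its points has one more real singular pair, lying over $u=\infty$. For this pair we put $\Phi=K=Z_1^2+Z_2^2$ and $C=-4Z_0^2$. The characteristic polynomial of $\mA_K$ is again $\mu^4(\mu^2-C)$.

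\begin{theorem}\label{th5}
Let $\ve\ne0$. A critical point $x$ of any rank is non-degenerate if and only if $C\ne0$ for all its singular pairs. In this case the number of pairs is $3-\rk J(x)$. Each real pair contributes to the type of $x$ a ``center'' if $C<0$ and a ``saddle'' if $C>0$. Two conjugate non-real pairs contribute a ``focus''.
\end{theorem}

\begin{proof}
Each $\Phi$ gives a non-zero combination of the integrals. If $C=0$, then $\mA_\Phi$ is nilpotent, so $x$ is degenerate.

Let all $C$ be non-zero. By Theorem~\ref{th1} and Lemmas~\ref{le3} and~\ref{le4}, there are exactly $k=3-\rk J(x)$ pairs. Denote their operators by $\mA_1,\dots,\mA_k$. We claim that $\mA_j\mA_i=0$ for $i\ne j$. The operators commute, so the order is immaterial.

Suppose $u_i\ne u_j$. We may assume $u_i\ne\infty$ and $u_j\ne0$. By the proof of Theorem~\ref{th4} and Lemma~\ref{le1}(iii), $\mA_j$ vanishes on every tangent vector annihilated by all $Y\in\bbW\cap\ker P_{u_j}$. Differentiate \eqref{ham} at $x$ along a tangent vector $\tau$. Since $\Xi_i=\Xi(u_i,s_i)$ vanishes at $x$, we get
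\[
(\iota^*Y)(\mA_i\tau)=-P_\infty(\partial_\tau\Xi_i,Y).
\]
Differentiating the identity $P_{u_i}\Xi_i=0$ shows that $\partial_\tau\Xi_i\in\ker P_{u_i}$. Kernels of two different forms of a pencil are orthogonal with respect to all its forms. So the right-hand side is zero, and $\mA_j\mA_i=0$.

Suppose $u_i=u_j$. Then $x\in\mR_a\cup\mR_b$, both pairs are of the second kind, and $v_i\ne v_j$. Apply \eqref{brm} to entries of the two matrices $D$. By \eqref{orth} each term is a product of two vanishing factors. By \eqref{brk} these entries commute at $x$, and again $\mA_j\mA_i=0$.

Let $E_i$ be the plane spanned by the eigenvectors of $\mA_i$ with the eigenvalues $\pm\sqrt{C_i}$. Then $E_i\subset\mathcal T^\perp$ and $\mA_jE_i=0$ for $j\ne i$. Hence the complexification of $\mathcal T^\perp/\mathcal T$ is $E_1\oplus\dots\oplus E_k$, and $\sum c_i\mA_i$ acts on it with the eigenvalues $\pm c_i\sqrt{C_i}$. These operators form a Cartan subalgebra. For a real pair, $\mA_i$ and $E_i$ are real and give a center or a saddle according to the sign of $C_i$. For two conjugate pairs, complex conjugation interchanges the two planes, which gives a focus.
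\end{proof}

\section{Applications}\label{sec6}
For a pair of the first kind, eliminating $I_2,I_3$ by means of $Q_4=Q_4'=0$ turns \eqref{C1} into
\[
C=\frac{4}{\ve^2u^3}\bigl(3u^4-I_1u^3+\ve^4a^2b^2\bigr)\bigl[(\ve^2+u)(2u^2-I_1u+\ve^2p^2)-4\ve^2\lambda^2u\bigr].
\]
Up to the square of a normalizing factor this is formula (7.5) of \cite{Kh14}, whose partial integral $S$ is our $u/\ve$. Likewise, \eqref{C3} with $\lambda=0$ gives the outer type of $\mm_2$ found there. For $\lambda\ne0$, relations \eqref{nn} and formula \eqref{C3} supply the invariant relations and the type asked for at the end of \cite{RyabJGP}.

As an example, take $\ve=3$, $\lambda=4$, $a^2=29$, $b=1$ and
\[
\bM=(0,0,4),\qquad \bda=(-3,-4,2),\qquad \bdb=(-\tfrac45,\tfrac35,0).
\]
Then $\bA=(-25,0,6)$, $\bB=(0,5,0)$, $N=-20$, $m=-4$. All four functions \eqref{nn} vanish at $(u,s)=(7,1)$, where $v=2$, $t=5$. The integrals are $(I_1,I_2,I_3)=(8,-16,-38)$, in agreement with \eqref{surf}. There is no other singular pair, since $\bM\cdot\bA_u\equiv24$, $\omega(7)\ne0$ and $\Delta$ is cubic. By \eqref{C3}, $C=8(3136-5632+1024)<0$. So this is a non-degenerate point of rank 2 and of type ``center''.

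The classification also locates the non-degenerate points of lower rank.

\begin{prop}\label{pr3}
Let $\ve\ne0$.

{\rm(i)} A non-degenerate critical point has a ``focus'' component if and only if it lies in $\mL$, $\bda\times\bdb=ab\,\be_3$ and $I_1^2<16\ve^2ab$.

{\rm(ii)} For $\lambda\ne0$, every non-degenerate point of rank $0$ or $1$ lies in $\mL\cup\mR_a\cup\mR_b\cup(\mN\cap\mO)$.

{\rm(iii)} Non-degenerate points of rank $1$ have the type ``center--center'' on $\mR_a$ and the type ``center--saddle'' on $\mR_b$.
\end{prop}

\begin{proof}
(i) A non-real pair of the second kind gives two multiple roots of $\Delta$. Then $\Delta\equiv0$ and $C=0$. A non-real pair of the first kind occurs only on $\mL$, as shown in the proof of Theorem~\ref{th2}. It remains to apply \eqref{pend}.

(ii) The point has at least two pairs, and outside $\mL$ they are real. Two pairs of the first kind give $x\in\mL$. Two pairs of the second kind lie over the same multiple root of the cubic $\Delta$, so $\omega(u)=0$ and $x\in\mR_a\cup\mR_b$. Pairs of different kinds give $x\in\mN\cap\mO$.

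(iii) By \eqref{CR} the sign of $C$ is that of $v$. The signs of the roots of $\rho$ were found after \eqref{rho}.
\end{proof}

The focus points on $\mL$ are known \cite{Kh14,RSK}; statement (i) proves that there are no others. The signs in the characteristic equation printed in \cite{RSK} for the family $\mR_a$ do not agree with (iii). An independent check of (iii) is that the integral $Q_2(-a^2)=-r^2\bA_u^2-N_u^2$ attains its maximum on $\mR_a$.

\section{Conclusion}\label{sec7}
We have determined the critical set of the irreducible GTFG system for all values of $\lambda$ and $\ve_0$ and all $\ve_1\ne0$. For generic parameters it consists of the pendulum motions, the extension of the fourth Appelrot class, and the subsystem $\mN$. For $\lambda=0$ and $\ve_0\ne0$ it consists of the pendulum motions and the four known subsystems. For $\ve_0\ne0$, the non-degeneracy and the type of every critical point are decided by the numbers $C$ of its singular pairs.

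Some questions are not treated here. We do not determine which parts of the discriminant surfaces carry real motions, and we do not classify degenerate singularities. For $\ve_0=0$ we describe the critical set but not the types. The rank formula does not cover $\mm_0$ and the degenerate part $Z_0=0$ of $\mm_1$. The first of these questions is the next step towards a topological atlas of the system.

\end{document}
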